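\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,mdframed,algorithm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{question}{Question}

\newcommand{\vdc}{\textsc{VertexCP}}
\newcommand{\edc}{\textsc{EdgeCP}}
\newcommand{\cp}{\textsc{CyclePacking}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}

\title{On the Approximability and Integrality Gap of Packing Disjoint Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Vertex-Disjoint Cycle Packing (\vdc), the input is an undirected graph on $n$ vertices and the task is to find as many vertex-disjoint cycles as possible. The problem has an $O(\log n)$-approximation and is quasi-NP-hard to approximate within $(\log n)^{1/2-\epsilon}$. We show that $1/2$ is the correct exponent. We give a deterministic polynomial-time $O(\sqrt{\log n/\log\log n})$-approximation, and $n$ can be replaced by the optimum value in this bound. The algorithm also handles Edge-Disjoint Cycle Packing (\edc), where it improves on the known ratio $O(\sqrt{\log n})$. It rounds the natural linear program, and we prove a matching lower bound: for both problems the integrality gap is $\Theta(\sqrt{\log n/\log\log n})$. Our main tool is an orientation argument. After a feedback vertex set is deleted, an orientation certifies that the remaining graph is sparse. We lift this orientation to the conflict graph of the cycles, and so bound the density of that graph. The same tool bounds the integrality gap of packing a fixed connected planar minor by $O(\sqrt{\log n})$.
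\end{abstract}

\section{Introduction}
Packing disjoint cycles is a basic problem in graph theory and combinatorial optimization. It is dual to the feedback vertex set problem (FVS), which asks for the fewest vertices that meet every cycle. Erd\H{o}s and P\'osa \cite{EP65} proved that a graph with no $k$ vertex-disjoint cycles has a feedback vertex set of size $O(k\log k)$, and that this bound is tight. The covering side of this duality has long had a $2$-approximation \cite{BBF99,BG96}. This paper is about the packing side.

\paragraph{Cycle Packing Problems.}
The two standard versions ask for a largest set of vertex-disjoint cycles (\vdc) and for a largest set of edge-disjoint cycles (\edc). We treat them together through the following problem. Graphs are undirected, and simple unless stated otherwise.

\begin{definition}[\cp] The problem \cp{} has the following input and goal.
\begin{mdframed}
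\begin{tabular}{ll}
\emph{\textbf{Input}:} & Graph $G=(V,E)$ and a set $W\subseteq V$ that meets every cycle of $G$\\[1mm]
\emph{\textbf{Goal}:} & A largest set of cycles of $G$, no two of which share a vertex of $W$.
\end{tabular}
\end{mdframed}
\end{definition}

Taking $W=V$ gives \vdc. Subdividing every edge and taking $W$ to be the set of new vertices gives \edc. Two subgraphs \emph{conflict} if they share a vertex of $W$, and a \emph{packing} is a set of cycles without conflicts. We write $\nu$ for the largest size of a packing and $\nu^*$ for the value of the relaxation
\begin{equation}\label{eq:lp}
\max\Big\{\sum_{C}y_C \ :\ \sum_{C\ni v}y_C\le 1\ \ \forall v\in W,\quad y\ge 0\Big\},
\end{equation}
where $C$ ranges over the cycles of $G$. A feasible $y$ is a \emph{fractional packing}.

\paragraph{Motivations and Connections.}
Caprara, Panconesi and Rizzi \cite{CPR03} gave a greedy $O(\log n)$-approximation for \edc. Krivelevich, Nutov, Salavatipour, Verstra\"ete and Yuster \cite{KNSVY07} improved the ratio to $O(\sqrt{\log n})$ and showed that this is tight for their algorithm. Friggstad and Salavatipour \cite{FS11} proved that the exponent is optimal: for every $\epsilon>0$, neither \edc{} nor \vdc{} has an $O((\log n)^{1/2-\epsilon})$-approximation unless $\mathrm{NP}\subseteq\mathrm{ZPTIME}(n^{\mathrm{polylog}\,n})$. They also showed that \eqref{eq:lp} has integrality gap $\Omega(\sqrt{\log n}/\log\log n)$.

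For \vdc, the best earlier ratios that we know of are $O(\log n)$ \cite{SV05} and $O(\log\OPT)$; the latter holds for packing any fixed planar minor \cite{CHJR19}. These bounds come from comparing a packing with a feedback vertex set. The tightness of the Erd\H{o}s--P\'osa theorem means that this comparison alone cannot give more. The argument for \edc{} does better by balancing two cases. A short cycle can be taken greedily. If all cycles are long, then the optimum is far below the number of edges, and a packing within a logarithmic factor of that number can be found. In \vdc{} the second case breaks down, because a few vertices of high degree can meet all cycles of a graph with many edges.

Our approach has a parallel in the work of Chandrasekaran, Chekuri and Kulkarni \cite{CCK25}. They view FVS as one of a family of problems in which vertices are deleted to reduce density. In both their hardness proof and their LP rounding, an orientation of small indegree certifies that the density has been reduced. They do not study packing. We use such certificates to answer the following question.

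\begin{question}\label{q:main}
Can \vdc{} be approximated within $o(\log n)$, or even within $O(\sqrt{\log n})$? What is the integrality gap of \eqref{eq:lp} for \vdc{} and for \edc?
\end{question}

\subsection{Results}
For $t\ge 16$ let $\gamma(t):=\sqrt{\ln t/\ln\ln t}$, and for $t<16$ let $\gamma(t):=\gamma(16)$. The function $\gamma$ is non-decreasing. We make no attempt to optimize constants.

\subsubsection{Approximation Algorithm}
\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm that, given an instance $(G,W)$ of \cp, returns a packing whose size $p$ satisfies $\nu^*=O(p\,\gamma(p))$.
\end{theorem}

Since $p\le\nu\le\nu^*$, and since an $n$-vertex graph has at most $n^2$ edge-disjoint cycles, we obtain the following.

\begin{corollary}\label{cor:alg}
Both \vdc{} and \edc{} have a deterministic polynomial-time approximation algorithm with ratio $O(\gamma(\OPT))=O(\sqrt{\log n/\log\log n})$.
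\end{corollary}

Under the assumption of \cite{FS11}, the best exponent of $\log n$ in an approximation ratio for \vdc{} is therefore exactly $1/2$.

We keep the distinction between short and long cycles from \cite{KNSVY07}, but we measure a cycle by its number of vertices in a fixed feedback vertex set $X$. A short cycle may then have many vertices and many conflicts, so it is not safe to take it greedily. However, it consists of few paths in the forest $G-X$, and this gives the conflict graph an orientation of small weighted indegree. Or\-ient\-ing a conflict by an extreme point of a path is an idea from work on families of $d$-intervals and $d$-subtrees; see Alon \cite{Alon02} and Bar-Yehuda et al.\ \cite{BHNSS06}. Fleszar, Mnich and Spoerhase \cite{FMS18} used a feedback vertex set to round the related LP for disjoint paths.

This argument already gives the ratio $O(\sqrt{\log n})$. To gain the remaining factor, we apply the orientation a second time and show that any small dense subgraph of the conflict graph reveals a cycle with few conflicts. Once these are exhausted, the conflict graph has few triangles. It then has a large independent set, by the method of Ajtai, Koml\'os and Szemer\'edi \cite{AKS80} and Shearer \cite{Shearer83}.

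\subsubsection{Integrality Gap}
The guarantee of Theorem \ref{thm:alg} is the best possible relative to \eqref{eq:lp}. In a graph of maximum degree $3$, edge-disjoint cycles are vertex-disjoint. Hence the next theorem applies to both problems.

\begin{theorem}\label{thm:gap}
For every sufficiently large $n$, there is an $n$-vertex graph of maximum degree $3$ for which \vdc{} has $\nu^*/\nu=\Omega(\gamma(n))$.
\end{theorem}

\begin{corollary}
On $n$-vertex graphs, the integrality gap of \eqref{eq:lp} is $\Theta(\sqrt{\log n/\log\log n})$ for both \vdc{} and \edc.
\end{corollary}

\subsubsection{Packing Planar Minors}
For a graph $H$, an \emph{$H$-model} in $G$ is a minimal subgraph of $G$ that has $H$ as a minor. The $K_3$-models are the cycles. Let $\nu_H(G)$ be the largest number of vertex-disjoint $H$-models. Let $\nu^*_H(G)$ be the value of \eqref{eq:lp} with $W=V$ and with $H$-models in place of cycles. The bound $\nu_H^*=O(\nu_H\log(\nu_H+2))$ follows from \cite{CHJR19}. Our first orientation argument improves it as follows.

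\begin{theorem}\label{thm:minors}
For every connected planar graph $H$ there is a constant $c_H$ such that every graph $G$ satisfies $\nu_H^*(G)\le c_H\,\nu_H(G)\sqrt{\log_2(\nu_H(G)+2)}$.
\end{theorem}

This theorem bounds the integrality gap only. We do not claim an algorithm for general $H$.

\paragraph{Organization.}
Section \ref{sec:prelim} sets up the orientations. Theorems \ref{thm:alg}, \ref{thm:gap} and \ref{thm:minors} are proved in Sections \ref{sec:alg}, \ref{sec:gap} and \ref{sec:minors}, respectively. Appendix \ref{app:ep} proves the constructive form of the Erd\H{o}s--P\'osa theorem that we need.

\subsection{Preliminaries: Bounding Conflict Density Using Orientations}\label{sec:prelim}
If a graph has an orientation with all indegrees at most $\rho$, then any $t$ of its vertices span at most $\rho t$ edges. This is the easy half of the classical characterization of density used in \cite{CCK25}. A forest has such an orientation with $\rho=1$: root every component and direct the edges away from the roots. We now lift this orientation from the forest to families of paths in it.

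A path in a rooted forest is \emph{vertical} if it joins a vertex to one of its ancestors; a single vertex counts as a vertical path. The vertices of any path in the forest can be partitioned into at most two vertical paths. If a vertical path contains a vertex of $W$, then its \emph{top} is the one closest to the root among its vertices in $W$.

\begin{lemma}\label{lem:top}
If several vertical paths of a rooted forest have a common vertex in $W$, then the top of one of them lies on all of them.
\end{lemma}
\begin{proof}
Let $v\in W$ be a common vertex. All the tops lie on the path from $v$ to the root, and each of the paths contains the segment from $v$ to its own top. So the top closest to $v$ lies on every path.
\end{proof}

\begin{lemma}\label{lem:forest}
Consider $t$ paths in a forest such that every vertex of $W$ lies on at most two of them. Then at most $2t$ pairs of these paths conflict.
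\end{lemma}
\begin{proof}
Root the forest and split each path into at most two vertical paths. By Lemma \ref{lem:top}, each conflict can be directed towards a path that has one of its tops on the other path. A path has at most two tops, and each top lies on at most one other path. So all indegrees are at most $2$.
\end{proof}

Let $X\subseteq W$ be such that $G-X$ is a forest. Root this forest, and add each vertex of $X$ to it as an isolated root. For a cycle $C$ of $G$, the graph $C-X$ consists of at most $|V(C)\cap X|$ paths. So $V(C)$ can be partitioned into at most $3|V(C)\cap X|$ vertical paths, counting the single vertices of $V(C)\cap X$. We fix such a partition into subpaths of $C$ and call its parts the \emph{pieces} of $C$.

We will use two results from extremal graph theory.

\begin{proposition}[K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}]\label{prop:kst}
A graph on $t$ vertices with no $K_{3,7}$ subgraph has at most $\frac12 6^{1/3}t^{5/3}+t\le 2t^{5/3}$ edges.
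\end{proposition}

\begin{proposition}[Shearer \cite{Shearer83}]\label{prop:shearer}
Let $d\ge 3$. A triangle-free graph with $t$ vertices and average degree at most $d$ has an independent set of size at least $t(\ln d-1)/d$. Such a set can be found in deterministic polynomial time.
\end{proposition}

Shearer's inductive proof is itself the algorithm. It repeatedly selects a vertex and deletes its closed neighborhood; see also \cite{HR94}.

\section{Approximation Algorithm}\label{sec:alg}
This section proves Theorem \ref{thm:alg}. We start from the following version of the Erd\H{o}s--P\'osa theorem, which is proved in Appendix \ref{app:ep}.

\begin{lemma}\label{lem:ep}
Given an instance $(G,W)$ in which $G$ has a cycle, we can find in polynomial time a packing of size $p_0\ge1$ and a set $X\subseteq W$ such that $G-X$ is a forest and $|X|=O(p_0L)$, where $L:=\ln\max\{p_0,16\}$.
\end{lemma}

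Fix $X$, $p_0$ and $L$. A cycle is \emph{$\ell$-short} if it has at most $\ell$ vertices in $X$. Summing the constraints of \eqref{eq:lp} over $X$ shows that every fractional packing $y$ satisfies
\begin{equation}\label{eq:long}
\sum_{C\text{ not $\ell$-short}}y_C\le \frac{|X|}{\ell}.
\end{equation}

\paragraph{Warmup.}
We first obtain the weaker ratio $O(\sqrt{\log n})$ by a randomized algorithm. Let $y$ be an optimal fractional packing, let $\ell\ge1$, and let $Y$ be the total weight of the $\ell$-short cycles. Sample each $\ell$-short cycle $C$ independently with probability $y_C/(6\ell)$. Discard $C$ if the top of one of its pieces lies on another sampled cycle. By Lemma \ref{lem:top}, the surviving cycles form a packing.

A cycle has at most $3\ell$ tops, and the cycles through each top have total weight at most $1$. So a sampled cycle is discarded with probability at most $1/2$, and the packing has expected size $p_1\ge Y/(12\ell)$. By \eqref{eq:long},
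\[
\nu^*\le O(p_0L/\ell)+12\ell p_1 .
\]
With $\ell=\sqrt L$, the larger of the two packings is an $O(\sqrt L)$-approximation in expectation.

The rest of the section reduces the loss on the short cycles from $O(\ell)$ to $O(\ell/\log\ell)$. We round in two stages. The first loses $O(\sqrt\ell)$ and leaves each vertex of $W$ on at most two cycles. The second loses $O(\sqrt\ell/\log\ell)$, and it may output cycles outside the support of $y$.

\subsection{Sparsifying the Fractional Packing}
\begin{definition}
A set $\calA$ of cycles is \emph{$\Delta$-thin} if the following hold.
\begin{enumerate}
\item Every vertex of $W$ lies on at most two members of $\calA$.
\item Every $C\in\calA$ has at most $\Delta$ pairwise vertex-disjoint subpaths, called its \emph{overlaps}, with two properties. Each overlap is contained in another member of $\calA$. Each vertex of $W$ that $C$ shares with another member lies on an overlap of $C$.
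\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:thin}
Let $\Delta$ be a positive integer. Let $y$ be an explicitly given fractional packing of total weight $Y$ that is supported on $(\Delta^2/15)$-short cycles. In deterministic polynomial time we can find a $\Delta$-thin set of at least $Y/(2\Delta)$ cycles, together with their overlaps.
\end{lemma}
\begin{proof}
Every cycle in the support has at most $\Delta^2/5$ pieces. Sample each such cycle $C$ independently with probability $y_C/\Delta$. Define the following counts, in which $C,D,D'$ range over distinct sampled cycles and $P$ ranges over the pieces of $C$ that have a top.
\begin{itemize}
\item $Z_0$ is the number of sampled cycles.
\item $Z_1$ is the number of triples $(C,P,D)$ such that the top of $P$ lies on $D$.
\item $Z_2$ is the number of triples $(C,P,\{D,D'\})$ such that the top of $P$ lies on both $D$ and $D'$.
\end{itemize}
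Tops belong to $W$, so the cycles through a top have total weight at most $1$. Therefore
\[
\E[Z_0]=\frac Y\Delta,\qquad
\E[Z_1]\le\frac Y\Delta\cdot\frac{\Delta^2}{5}\cdot\frac1\Delta,\qquad
\E[Z_2]\le\frac Y\Delta\cdot\frac{\Delta^2}{5}\cdot\frac1{2\Delta^2}.
\]
Let $Z:=Z_0-2Z_1/\Delta-Z_2$. Then $\E[Z]\ge(1-\frac25-\frac1{10})Y/\Delta=Y/(2\Delta)$. Moreover, $Z$ is an explicit multilinear polynomial of degree at most $3$ in the sampling indicators. So the method of conditional expectations finds a sample with $Z\ge Y/(2\Delta)$ in polynomial time. Fix this sample.

A \emph{contact} is an unordered pair of conflicting pieces that belong to different sampled cycles. By Lemma \ref{lem:top}, one piece of each contact has its top on the other. A triple $(C,P,D)$ counted by $Z_1$ determines the piece of $D$ that contains the top of $P$. Hence there are at most $Z_1$ contacts.

Discard every cycle that takes part in more than $\Delta$ contacts; there are at most $2Z_1/\Delta$ of them. Also discard the first entry $C$ of every triple counted by $Z_2$. The remaining set $\calA$ has size at least $Z$. We show that it is $\Delta$-thin.

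Suppose that a vertex of $W$ lies on three members of $\calA$, and apply Lemma \ref{lem:top} to the three pieces that contain it. One of the three cycles has a top on the other two, so it was discarded. This contradiction proves the first property.

Now let $C\in\calA$. For each contact $\{P,Q\}$ between a piece $P$ of $C$ and a piece $Q$ of another member of $\calA$, the intersection $P\cap Q$ is a path. Take its subpath from its first to its last vertex in $W$ as an overlap of $C$. This gives at most $\Delta$ overlaps, and they cover all vertices of $W$ that $C$ shares with other members. If two of them met, they would be subpaths of the same piece $P$, so one would contain an end of the other. That end is a vertex of $W$ on three different pieces, and hence on three members of $\calA$. This is impossible, so the overlaps are vertex-disjoint.
\end{proof}

\subsection{Packing Cycles in a Thin Set}
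The conflict graph of a $\Delta$-thin set has maximum degree at most $\Delta$, so a greedy choice loses a factor of $\Delta+1$. The next lemma does better by a factor of order $\log\Delta$.

\begin{lemma}\label{lem:round}
Let $r\ge2$ be an integer and let $\Delta=r^{11}$. Given a $\Delta$-thin set $\calA$ of $N$ cycles with their overlaps, we can find a packing of size at least $N\ln r/(40\Delta)$ in deterministic polynomial time.
\end{lemma}
\begin{proof}
Assume $N\ge1$, and let $g:=r^{10}=\Delta/r$. By removing edges that lie on no overlap, cut each member of $\calA$ into at most $r$ vertex-disjoint paths, each containing at most $g$ of its overlaps. Call these paths \emph{arcs}. By thinness, each vertex of $W$ lies on at most two arcs, and each arc conflicts with at most $g$ members other than its own.

We will discard members of $\calA$ as we go. Let $J$ be the graph whose vertices are the arcs of the remaining members, with two arcs adjacent if they conflict.

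\emph{Removing dense subgraphs.}
While $J$ has a $K_{3,7}$ subgraph, do the following. The ten arcs of this subgraph have at least $21>2\cdot10$ conflicting pairs. By Lemma \ref{lem:forest}, their union is not a forest. Record a cycle in this union, and discard every member that conflicts with one of the ten arcs.

Each round discards at least one member and at most $10(g+1)\le20g$ members. A recorded cycle conflicts with no remaining member, so the recorded cycles form a packing. If at least $N/2$ members are discarded in total, then this packing has size at least
\[
\frac{N}{40g}=\frac{Nr}{40\Delta}\ge\frac{N\ln r}{40\Delta},
\]
and we return it. Otherwise $N'>N/2$ members remain, and $J$ has no $K_{3,7}$ subgraph. Let $\Gamma$ be the conflict graph of the remaining members. Its maximum degree is at most $\Delta$.

\begin{claim}
The graph $\Gamma$ has at most $\frac23N'r^{20}$ triangles.
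\end{claim}
\begin{proof}
The neighbors of a member $C$ in $\Gamma$ have at most $\Delta r=r^{12}$ arcs in total. Distinct edges of $\Gamma$ between these neighbors give distinct edges of $J$ between their arcs. By Proposition \ref{prop:kst}, there are at most $2(r^{12})^{5/3}=2r^{20}$ such edges. So each member lies in at most $2r^{20}$ triangles.
\end{proof}

\emph{Finding an independent set.}
Sample each vertex of $\Gamma$ independently with probability $\sigma:=1/(2r^{10})=r/(2\Delta)$. Let $S_0$, $S_1$ and $S_2$ be the numbers of vertices, edges and triangles in the subgraph induced by the sample. Then
\[
\E[S_0]=N'\sigma,\qquad
\E[S_1]\le\frac{N'\Delta\sigma^2}{2}=\frac{rN'\sigma}{4},\qquad
\E[S_2]\le\frac23N'r^{20}\sigma^3=\frac{N'\sigma}{6}.
\]
By the method of conditional expectations, we find a sample with $S_0-S_1/r-S_2\ge N'\sigma/2$. Delete one vertex from each of its triangles. The resulting triangle-free graph has $t\ge N'\sigma/2+S_1/r$ vertices and at most $S_1\le rt$ edges, so its average degree is at most $2r$. Proposition \ref{prop:shearer} gives an independent set of size at least
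\[
\frac{N'\sigma}{2}\cdot\frac{\ln(2r)-1}{2r}
=\frac{N'(\ln(2r)-1)}{8\Delta}
\ge\frac{N\ln r}{32\Delta}.
\]
The last inequality uses $N'>N/2$ and the bound $\ln(2r)-1\ge\frac12\ln r$, which holds for $r\ge2$. An independent set of $\Gamma$ is a packing, and we return it.
\end{proof}

\subsection{The Algorithm and Its Analysis}
Algorithm \ref{alg:main} combines the preceding steps.

\begin{algorithm}[ht]
\caption{Approximation algorithm for \cp}\label{alg:main}
\begin{enumerate}
\item If $G$ is a forest, return the empty packing.
\item Compute a packing and a set $X$ by Lemma \ref{lem:ep}.
\item Compute an optimal solution $y$ of \eqref{eq:lp} with support of polynomial size.
\item For each $r\in\{2,\dots,|V|\}$, set $\Delta:=r^{11}$ and do the following.
\begin{enumerate}
\item Apply Lemma \ref{lem:thin} to the restriction of $y$ to the $(\Delta^2/15)$-short cycles.
\item Apply Lemma \ref{lem:round} to the resulting $\Delta$-thin set.
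\end{enumerate}
\item Return the largest packing found in Steps 2 and 4.
\end{enumerate}
\end{algorithm}

\medskip
\noindent\textbf{Theorem \ref{thm:alg} (restated).}
\emph{There is a deterministic polynomial-time algorithm that, given an instance $(G,W)$ of \cp, returns a packing whose size $p$ satisfies $\nu^*=O(p\,\gamma(p))$.}

\begin{proof}
The separation problem for the dual of \eqref{eq:lp} asks for a cycle of minimum weight under non-negative vertex weights. It is solved by shortest path computations, so Step 3 takes polynomial time by the ellipsoid method \cite{GLS88}. The other steps take polynomial time by the lemmas above.

Suppose that $G$ has a cycle. Fix $r$, and let $Y$ be the total weight of the $(\Delta^2/15)$-short cycles. Lemmas \ref{lem:thin} and \ref{lem:round} give $p\ge Y\ln r/(80\Delta^2)$. Using \eqref{eq:long} and $p_0\le p$, we get
\begin{equation}\label{eq:balance}
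\nu^*\le\frac{15|X|}{\Delta^2}+Y=O\Big(\frac{L}{r^{22}}+\frac{r^{22}}{\ln r}\Big)\cdot p .
\end{equation}
Note that $\ln L\ge1$. Let $r$ be the least integer with $r^{44}\ge L\ln L$. Then $2\le r\le|V|$, so the algorithm tries this value. Since $r\le2(r-1)$, we have
\[
\sqrt{L\ln L}\le r^{22}\le2^{22}\sqrt{L\ln L}
\qquad\text{and}\qquad
\ln r\ge\frac{\ln L}{44}.
\]
Both terms in \eqref{eq:balance} are therefore $O(\sqrt{L/\ln L})$. Finally, $\sqrt{L/\ln L}=\gamma(p_0)\le\gamma(p)$.
\end{proof}

\section{Integrality Gap}\label{sec:gap}
We build a random graph from canonical cycles that cross in pairs, and we count the canonical, short and long cycles of a packing separately. This plan comes from the lower bounds for edge-disjoint paths \cite{ACGKTZ10} and their adaptation to cycles \cite{FS11}. Our graph is generated by random perfect matchings.

\medskip
\noindent\textbf{Theorem \ref{thm:gap} (restated).}
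\emph{For every sufficiently large $n$, there is an $n$-vertex graph of maximum degree $3$ for which \vdc{} has $\nu^*/\nu=\Omega(\gamma(n))$.}

\begin{proof}
Let $N$ be a sufficiently large even integer, and set
\[
\ell:=\big\lceil\sqrt{\ln N\ln\ln N}\big\rceil,\qquad
h:=\big\lfloor\tfrac12\log_9N\big\rfloor,\qquad
k:=\Big\lceil\frac{4N\ln\ell}{\ell}\Big\rceil+1 .
\]
Then $\ell\ge3$ and $k\le N/2$. Choose independent uniformly random perfect matchings $M_j$ of $[N]$, one for each $j\in\mathbb Z_\ell$.

Let $K$ be the following cubic graph on $[N]\times\mathbb Z_\ell$. It has a \emph{ring edge} from $(i,j)$ to $(i,j+1)$ for all $i$ and $j$. It has a \emph{matching edge} between $(i,j)$ and $(i',j)$ whenever $\{i,i'\}\in M_j$. The ring edges with first coordinate $i$ form \emph{ring $i$}. We construct $G$ from $K$ as follows.
\begin{enumerate}
\item For each matching edge $e$, add two adjacent vertices $a_e$ and $b_e$.
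\item For each ring edge from $(i,j)$ to $(i,j+1)$, add a vertex called its \emph{link}. Join it to $b_e$ and $a_{e'}$, where $e$ and $e'$ are the matching edges at $(i,j)$ and $(i,j+1)$, respectively.
\end{enumerate}
The graph $G$ has $2N\ell$ vertices, of which $N\ell$ are links, and it has maximum degree $3$. The links of ring $i$ and their neighbors form a cycle $C_i$. Every vertex lies on at most two of these cycles. Giving each of them weight $1/2$ shows that $\nu^*\ge N/2$. The cycles $C_i$ and $C_{i'}$ meet whenever $\{i,i'\}$ belongs to some $M_j$.

\begin{claim}\label{cl:indep}
With probability greater than $1/2$, no $k$ of the cycles $C_i$ are pairwise disjoint.
\end{claim}
\begin{proof}
Fix $I\subseteq[N]$ of size $k$ and an index $j$. Reveal the partners in $M_j$ of the elements of $I$ one at a time. Given that the first $t-1$ elements are matched outside $I$, the $t$-th is matched inside $I$ with probability at least $(k-t)/N$. So $M_j$ has no pair inside $I$ with probability at most $\exp(-k(k-1)/(2N))$. The matchings are independent, and $\binom Nk\le(eN/k)^k\le\ell^k$. By the union bound, the claimed event fails with probability at most
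\[
\ell^k\exp\Big(-\frac{\ell k(k-1)}{2N}\Big)\le\ell^k\ell^{-2k}<\frac12 .\qedhere
\]
\end{proof}

\begin{claim}\label{cl:short}
With probability at least $1/2$, at most $6\ell\sqrt N$ cycles of $K$ have length at most $2h$ and contain a matching edge.
\end{claim}
\begin{proof}
Such a cycle of length $s$ is specified by a start vertex and a word of $s$ moves. Each move is \emph{forward}, \emph{backward} or \emph{match}, and the last move is \emph{match}. Fix the start vertex and the word, and reveal each matching edge when the walk first uses it. If the walk is to be a cycle, then the matching edge used by the last move is still unrevealed just before that move. Its other end is uniform among at least $N-2s-1\ge N/2$ vertices. So the walk is a cycle with probability at most $2/N$. The expected number of cycles in question is at most
\[
\sum_{s\le2h}N\ell\cdot3^s\cdot\frac2N\le3\ell\cdot9^h\le3\ell\sqrt N .
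\]
The claim follows from Markov's inequality.
\end{proof}

Fix matchings for which both events hold. Let $D$ be a cycle of $G$ with $t$ links; note that $t\ge1$. Contract all matching edges of $K$. The ring edges whose links lie on $D$ form a closed trail in the contracted multigraph, so they contain a cycle of it. We lift this cycle to $K$ by inserting at most one matching edge at each of its vertices. The result is a cycle $Q(D)$ of $K$ of length at most $2t$, and the links of its ring edges all lie on $D$. In particular, disjoint cycles $D$ give distinct cycles $Q(D)$.

Every cycle $D$ of a packing in $G$ is of at least one of three types.
\begin{enumerate}
\item $Q(D)$ is ring $i$ for some $i$. Links have degree $2$, so $D$ contains every vertex of $C_i$. By Claim \ref{cl:indep}, fewer than $k$ cycles of the packing have this type.
\item $Q(D)$ contains a matching edge, and $D$ has at most $h$ links. By Claim \ref{cl:short}, at most $6\ell\sqrt N$ cycles have this type.
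\item $D$ has more than $h$ links. At most $N\ell/h$ cycles have this type.
\end{enumerate}
Hence
\[
\nu\le k+6\ell\sqrt N+\frac{N\ell}{h}=O\Big(N\sqrt{\frac{\ln\ln N}{\ln N}}\Big),
\]
and so $\nu^*/\nu=\Omega(\gamma(N))$. Given $n$, take the largest even $N$ with $2N\ell\le n$, and add isolated vertices until there are $n$ vertices. Then $\ln N=\Theta(\ln n)$, which completes the proof.
\end{proof}

\section{Packing Planar Minors}\label{sec:minors}
We extend the warmup of Section \ref{sec:alg} from forests to graphs of bounded treewidth. Bags take the place of tops, as in \cite{Alon02}. We use two known facts about a fixed planar graph $H$.
\begin{enumerate}
\item Every graph $G$ has a set $X$ of $O_H(\nu_H(G)\log_2(\nu_H(G)+2))$ vertices such that $G-X$ has no $H$ minor \cite{CHJR19}.
\item There is an integer $\eta=\eta(H)$ such that every graph with no $H$ minor has treewidth at most $\eta$ \cite{RS86}.
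\end{enumerate}

\noindent\textbf{Theorem \ref{thm:minors} (restated).}
\emph{For every connected planar graph $H$ there is a constant $c_H$ such that every graph $G$ satisfies $\nu_H^*(G)\le c_H\,\nu_H(G)\sqrt{\log_2(\nu_H(G)+2)}$.}

\begin{proof}
Take $X$ as above, and fix a rooted tree decomposition of $G-X$ of width at most $\eta$. Let $\ell:=\sqrt{\log_2(\nu_H(G)+2)}$, and let $d$ be the maximum degree of $H$. By minimality, every $H$-model is connected and has maximum degree at most $d$. Every $H$-model also meets $X$.

Call a model $M$ \emph{short} if it has at most $\ell$ vertices in $X$. In that case $M-X$ has at most $d\ell$ components. For each component, the nodes whose bags meet it form a subtree of the decomposition. Let $T(M)$ be the union of $V(M)\cap X$ and the bags at the highest nodes of these subtrees. Then $|T(M)|\le s:=\ell(1+d(\eta+1))$.

Suppose that two short models $M$ and $M'$ share a vertex $v$. We claim that $M'$ meets $T(M)$ or $M$ meets $T(M')$. This is clear if $v\in X$. Otherwise, the subtrees of the two components that contain $v$ have a common node. The lower of their two highest nodes then belongs to both subtrees, so its bag meets both models. This proves the claim.

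Let $y$ be an optimal fractional packing of $H$-models, and let $Y$ be the total weight of the short ones. Sample each short model $M$ independently with probability $y_M/(2s)$. Discard $M$ if another sampled model meets $T(M)$. By the claim, the survivors are vertex-disjoint. The models that meet $T(M)$ have total weight at most $s$, so a sampled model survives with probability at least $1/2$. Hence $\nu_H(G)\ge Y/(4s)$. The models that are not short have total weight at most $|X|/\ell$. Therefore
\[
\nu_H^*(G)\le\frac{|X|}{\ell}+4s\,\nu_H(G)=O_H(\ell\,\nu_H(G)).\qedhere
\]
\end{proof}

\section{Conclusion}
We determined the integrality gap of cycle packing in undirected graphs up to a constant factor, for both vertex-disjoint and edge-disjoint cycles, and gave a deterministic algorithm that attains it. Two questions remain. First, the hardness bound of \cite{FS11} matches our ratio only in the exponent of $\log n$. Is it hard to achieve the ratio $o(\sqrt{\log n/\log\log n})$? Second, can Theorem \ref{thm:minors} be turned into a polynomial-time algorithm? One obstacle is that we do not know how to solve the fractional problem for a general planar graph $H$.

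\appendix
\section{A Constructive Erd\H{o}s--P\'osa Bound}\label{app:ep}
We prove Lemma \ref{lem:ep} by adapting the maximal subgraph argument of Simonovits \cite{Sim67} to the set $W$. The \emph{cycle rank} of a graph is its number of edges, minus its number of vertices, plus its number of components. The following fact is standard.

\begin{lemma}\label{lem:rank}
In a graph of cycle rank $\mu\ge1$, we can find at least $\mu/(2\log_2(4\mu))$ edge-disjoint cycles in polynomial time.
\end{lemma}
\begin{proof}
Repeat the following while a cycle remains. Delete vertices of degree at most $1$ until there are none; this preserves the cycle rank. If some component is a cycle, output it and delete its edges. This lowers the cycle rank by $1$.

Otherwise, suppress all vertices of degree $2$. The resulting multigraph has minimum degree at least $3$ and cycle rank at most $\mu$, so it has at most $2\mu$ vertices. Breadth-first search finds a cycle in it with at most $2\log_2(2\mu)+2=2\log_2(4\mu)$ edges. Output the corresponding cycle of the graph and delete its edges. This lowers the cycle rank by at most $2\log_2(4\mu)$.

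The process ends only when the cycle rank is $0$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ep}]
We grow a subgraph $K$ of $G$, starting from the empty graph. A vertex is \emph{full} if it belongs to $W$ and has degree $3$ in $K$. As long as possible, add one of the following to $K$:
\begin{enumerate}
\item a cycle that is vertex-disjoint from $K$;
\item a cycle that meets $K$ in exactly one vertex, where this vertex is not in $W$;
\item a path between two distinct non-full vertices of $K$ that has no edge or inner vertex in $K$.
\end{enumerate}
Each of these can be found by graph search. Throughout, every vertex of $K$ has degree at least $2$ in $K$, and every vertex of $W$ has degree at most $3$ in $K$.

Consider the final graph $K$. Let $\mu\ge1$ be its cycle rank and $F$ its set of full vertices. Then
\[
|F|\le\sum_{v\in V(K)}(\deg_K(v)-2)\le2\mu .
\]
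Deleting a vertex that lies on a cycle lowers the cycle rank, and every cycle meets $W$. So we can find a set $R\subseteq W$ of at most $\mu$ vertices that meets every cycle of $K$.

Let $C$ be a cycle of $G-F$ that is not a subgraph of $K$. If $C$ had two or more vertices in $K$, then it would contain a path of the third kind. No cycle of the first two kinds exists either. So $C$ meets $K$ in exactly one vertex, and this vertex is in $W$.

Let $U$ be the set of vertices that arise in this way. For each $u\in U$, find a cycle $C_u$ of $G-F$ that meets $K$ only in $u$. These cycles are pairwise vertex-disjoint, since otherwise some union $C_u\cup C_{u'}$ would contain a path of the third kind from $u$ to $u'$.

The set $X:=F\cup R\cup U$ is contained in $W$ and meets every cycle of $G$, and $|X|\le3\mu+|U|$. Edge-disjoint cycles of $K$ cannot share a vertex of degree at most $3$, so Lemma \ref{lem:rank} applied to $K$ gives a packing. Return the larger of this packing and $\{C_u:u\in U\}$. Its size $p_0$ satisfies $|U|\le p_0$ and $\mu\le2p_0\log_2(4\mu)$. The second inequality implies $\mu=O(p_0^2)$, and substituting this back gives $\mu=O(p_0\log(2p_0))$. Hence $|X|=O(p_0L)$.
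\end{proof}

\end{document}
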